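\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{center}
{\Large\bf Hilbert functions and the number of sign conditions\\[2pt]
on a real variety}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $X\subseteq\C^n$ be an algebraic set of degree $D$ and dimension $p\ge1$. We prove that real polynomials whose degrees add up to $m$ realize at most
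$$D\cdot O\Big(1+\frac mp\Big(1+\frac{\log D}{p}\Big)\Big)^p$$
sign conditions on the real points of $X$. The implied constant is absolute, and the bound is optimal apart from this constant and the logarithm. Earlier bounds either depend on the ambient dimension $n$ or grow like $D^pm^p+D^{p+1}$. The result follows from an inequality between the number of sign conditions on an arbitrary subset of $\R^n$ and the Hilbert function of that subset. Its proof uses moment matrices and no topology; in particular, it gives a linear algebra proof of Warren's theorem. We also show that $N$ points with distinct sign conditions can be interpolated in degree $O(m\min(n,\log N))$, and that degree $O(m)$ does not suffice.

\medskip\noindent
{\bf AMS:} 14P10, 14P05, 13D40, 52C10, 05D40
\end{abstract}

\section{Introduction}

Many counting problems in geometry and complexity theory reduce to counting the vectors of signs taken by a family of polynomials. In what follows $F=(f_1,\ldots,f_s)$ is a family of nonzero polynomials in $\R[x]=\R[x_1,\ldots,x_n]$, and
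$$m:=\deg f_1+\cdots+\deg f_s\ge1$$
is its {\em total degree}. Thus $m\le sd$ if all degrees are at most $d$. For $X\subseteq\R^n$, let $N(F,X)$ be the number of vectors $\sigma\in\{-1,1\}^s$ for which the system
\begin{equation}\label{system}
\sigma_1f_1(x)>0,\ \ldots,\ \sigma_sf_s(x)>0
\end{equation}
has a solution in $X$. These are the (strict) {\em sign conditions} realized on $X$. Allowing the sign $0$ only replaces $m$ by $2m$ in our bounds (Remark~\ref{remzero}). The {\em Hilbert function} $h_X(t)$ is the dimension of the space of functions on $X$ given by polynomials of degree at most $t$. Logarithms are to base 2, except for $\ln$.

This paper bounds $N(F,X)$ in terms of $h_X$. As a consequence we determine, up to a logarithmic factor in each dimension, how many sign conditions can occur on a variety of given degree and dimension.

\medskip\noindent
{\bf\em Motivation.}
Consider first the simpler question of recording only which of the $f_i$ vanish. The linear algebra argument of R\'onyai, Babai and Ganapathy \cite{RBG} shows that at most $h_X(m)$ such zero patterns occur on $X$. On a variety of degree $D$ and dimension $p$ this is at most $D\binom{m+p}{p}$. The estimate is linear in $D$, and it involves neither the equations of the variety nor the space in which it lies.

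One would like the same for signs. Varieties of high degree are produced by the polynomial method \cite{Walsh}, and varieties of small dimension in very large spaces arise in questions about ranks and circuits \cite{BP}. However, all bounds of Warren type that we know of are obtained by counting connected components. The real locus of a variety of degree $D$ and dimension $p$ can have on the order of $D^{p+1}$ components, so counting them cannot lead to a bound that is nearly linear in $D$. Counting components in the ambient space instead has led to constants that depend on $n$.

\medskip\noindent
{\bf\em Related literature.}
Warren \cite{Warren} proved that $N(F,\R^n)\le(4esd/n)^n$ for $s\ge n$ polynomials of degree at most $d$. Bounds on a variety in terms of its dimension and the degrees of its equations were given by Basu, Pollack and Roy \cite{BPR} and by Barone and Basu \cite{BB}. They are at least exponential in $n$.

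Two results use the degree $D$ of the variety itself, and they are the closest to ours. Walsh \cite[Theorem 1.5]{Walsh} showed that an irreducible variety meets at most
\begin{equation}\label{walsh}
C(n)\,D\,m^p
\end{equation}
components of the complement in $\R^n$ of a hypersurface of degree $m$, for an unspecified function $C(n)$. This also bounds the number of sign conditions. Basu and Parida \cite[Theorem 2]{BP} removed the dependence on $n$. For a union of real varieties whose real loci have full dimension at every point, they bound the number of sign conditions, and even the total number of their components, by
\begin{equation}\label{bp}
O(1)^p\,D^p\big((sd)^p+D\big).
\end{equation}
They leave the sharpness of (\ref{bp}) open for $p>1$. For the number of sign conditions, the standard examples give only $D\cdot\Omega(m/p)^p$.

Our proof builds on Forster's lower bound for the sign rank of a matrix \cite{Forster}. From it we take the use of radial isotropic position (see also Barthe \cite{Barthe}) together with the orthogonality of sign vectors. The products $\prod_{i\in S}f_i$, to which we apply it, are also the basic objects in \cite{RBG}. What we add is a way of exploiting the multiplication of polynomials: each product is multiplied by a sum of squares that spreads its mass evenly (Claim~\ref{claimflat}). Forster's argument by itself loses a square, and this step is what removes the loss.

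\medskip\noindent
{\bf\em Our contribution.}
We begin with a statement that assumes nothing about the set $X$.

\begin{theorem}\label{thhilbert}
Let $X\subseteq\R^n$ and $N:=N(F,X)$.
\begin{description}
\item[(i)] $N\le3^n\,h_X(3m)$.
\item[(ii)] $N^{1-1/t}\le h_X\big((t-1)m\big)$ for $t=2,4,8,\ldots$
\end{description}
\end{theorem}

For $X=\R^n$, part (i) reads $N\le3^n\binom{3m+n}{n}$. This is Warren's bound $O(sd/n)^n$, with a larger constant. In part (ii) the dimension $n$ does not appear at all.

Next we turn to varieties. The degree of an algebraic set is the sum of the degrees of its irreducible components, and its dimension is the largest of their dimensions.

\begin{theorem}\label{thvariety}
Let $X\subseteq\C^n$ be an algebraic set of degree $D$ and dimension $p\ge1$, and set $L:=1+\min(n,\log D)/p$. Then
$$N(F,X\cap\R^n)\le D\,\Big(1400\,\Big(1+\frac{Lm}{p}\Big)\Big)^p .$$
\end{theorem}

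No smoothness or condition on the real locus is required. If $m\ge2\max(p,\lceil\log D\rceil)$, there are examples with at least $D(m/2p)^p$ sign conditions (Example~\ref{explanes}). In this range the theorem is therefore optimal up to a factor $O(L)^p$, which is $O(1)^p$ when $\log D=O(p)$ or $n=O(p)$. For sign conditions and fixed $p$, it replaces (\ref{bp}) by $O(D\,m^p\log^p2D)$, and it replaces the function $C(n)$ in (\ref{walsh}) by $O(n^p)$.

Both theorems come from one inequality about finite sets. Say that $F$ {\em separates} a finite set $Z\subseteq\R^n$ if no $f_i$ vanishes at a point of $Z$ and distinct points of $Z$ have distinct sign vectors. For $Z\ne\emptyset$ define
$$\rho_Z(t):=\max_{\emptyset\ne Y\subseteq Z}\frac{|Y|}{h_Y(t)} .$$
This number equals $|Z|$ for $t=0$. It equals $1$ exactly when every function on $Z$ is given by a polynomial of degree at most $t$.

\begin{proposition}\label{propkey}
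If $F$ separates $Z$, then $\rho_Z(2k+m)^2\le\rho_Z(k)$ for all $k\ge0$.
\end{proposition}

Iterating until $\rho_Z$ drops below 2 leads to an interpolation theorem.

\begin{theorem}\label{thinterp}
If $F$ separates $Z$ and $|Z|\ge2$, then every function on $Z$ is given by a polynomial of degree at most $m\cdot\min(4\log|Z|,\,26n)$.
\end{theorem}

\medskip\noindent
{\bf\em Further discussion.}
The first of the following two examples is the simplest case of Theorem~\ref{thvariety}. The second shows where the argument for zero patterns breaks down.

\begin{example}
A curve of degree $D$ in $\R^s$ meets $O(sD\log2D)$ open orthants. Here (\ref{walsh}) has a constant depending on $s$, while (\ref{bp}) gives $O(sD+D^2)$. A curve may indeed have on the order of $D^2$ ovals, but when $s$ is much smaller than $D/\log D$ most of them share their orthant with another one.
\end{example}

\begin{example}
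The points $(1,1)$, $(7,-\frac12)$, $(-\frac12,7)$, $(-3,-3)$ lie in the four quadrants and satisfy $x_1x_2+x_1+x_2=3$. So $F=(x_1,x_2)$ separates these four points, although the products $1,x_1,x_2,x_1x_2$ span only a three-dimensional space of functions on them.
\end{example}

This defect cannot be repaired by changing constants. We show in Proposition~\ref{proplower} that no inequality $N(F,X)\le T\,h_X(Tm)$ holds with an absolute constant $T$. Hence the factor $3^n$ in Theorem~\ref{thhilbert}(i) cannot be replaced by a constant, the exponent in (ii) cannot be replaced by 1 for any fixed $t$, and the degree in Theorem~\ref{thinterp} cannot be replaced by $O(m)$. We do not know whether the factor $L$ in Theorem~\ref{thvariety} is needed.

\medskip\noindent
{\bf\em Contents of the paper.}
Section~\ref{sechilbert} collects the facts about Hilbert functions that we use. Section~\ref{secmoment} treats moment matrices of measures on a finite set. In Section~\ref{secmain} we prove the results stated above, and we show that the unsolvable systems (\ref{system}) have, with few exceptions, certificates of degree $m$. The lower bounds are in Section~\ref{secexamples}.

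\section{Preliminaries on Hilbert Functions}\label{sechilbert}

\subsection{Spaces of functions on a finite set}\label{secspaces}

Let $Z$ be a nonempty finite set. By a {\em space of functions} on $Z$ we mean a linear subspace $U\subseteq\R^Z$ whose elements have no common zero. For $Y\subseteq Z$, let $r_U(Y)$ be the dimension of the space $U|_Y$ of restrictions to $Y$, and set
$$\rho(U):=\max_{\emptyset\ne Y\subseteq Z}\frac{|Y|}{r_U(Y)} .$$
Taking $Y=Z$ gives
\begin{equation}\label{trivial}
|Z|\le\rho(U)\dim U .
\end{equation}
Call $U$ {\em stable} if
$$\frac{|Y|}{r_U(Y)}<\frac{|Z|}{\dim U}\qquad\text{for all }\ \emptyset\ne Y\subsetneq Z.$$
If $Y$ is minimal under inclusion among the sets attaining $\rho(U)$, then $U|_Y$ is a stable space of functions on $Y$.

When $Z\subseteq\R^n$ and $U$ consists of the restrictions of the polynomials of degree at most $t$, we have $r_U(Y)=h_Y(t)$ and $\rho(U)=\rho_Z(t)$.

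We will use the following case of the matroid partition theorem.

\begin{theorem}[Edmonds \cite{Edmonds}]\label{thedmonds}
A finite family of vectors can be split into two linearly independent subfamilies if and only if every subfamily has at most twice as many members as the dimension of its span.
\end{theorem}

The device of repeating one point, in the next proof, has been used for bounding the regularity of sets of points; see Nagel and Trok \cite{NT}.

\begin{lemma}\label{leminterp}
Let $Z\subseteq\R^n$ be finite and nonempty. If $\rho_Z(t)<2$, then $h_Z(2t)=|Z|$.
\end{lemma}

\begin{proof}
Fix $z\in Z$. Consider the evaluations at the points of $Z$ as linear forms on the polynomials of degree at most $t$, and list the evaluation at $z$ twice. A nonempty subfamily with underlying set of points $Y$ has rank $h_Y(t)$ and at most $|Y|+1\le2h_Y(t)$ members. By Theorem~\ref{thedmonds} the family splits into two independent parts, and each part contains one copy of $z$. For $i=1,2$, independence gives a polynomial $q_i$ of degree at most $t$ which equals 1 at $z$ and 0 at the other points of the $i$th part. Then $q_1q_2$ equals 1 at $z$ and vanishes on $Z\setminus\{z\}$.
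\end{proof}

\subsection{Standard monomials and growth}

The only fact about varieties that we need is the following.

\begin{theorem}[Chardin \cite{Chardin}]\label{thchardin}
On an irreducible variety in $\C^n$ of degree $D$ and dimension $p$, the polynomials of degree at most $t$ define a complex vector space of dimension at most $D\binom{t+p}{p}$.
\end{theorem}

Summing over the components extends the bound to every algebraic set $X$ of degree $D$ and dimension $p$. Real functions that are independent over $\R$ are independent over $\C$. Therefore
\begin{equation}\label{chardin}
h_Y(t)\le D\binom{t+p}{p}\qquad\text{for all }Y\subseteq X\cap\R^n .
\end{equation}

The next lemma limits how quickly the Hilbert function of a finite set can grow.

\begin{lemma}\label{lemgrowth}
Let $Y\subseteq\R^n$ be finite and nonempty, and let $t\ge0$.
\begin{description}
\item[(i)] $h_Y(3t)\le3^n\,h_Y(t)$.
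\item[(ii)] If $Y$ lies in an algebraic set of degree $D$ and dimension $p$, then $h_Y(3t)\le(4^pD)^3\,h_Y(t)$.
\end{description}
\end{lemma}

\begin{proof}
Fix a graded monomial ordering. Let $\BB$ be the set of standard monomials of $Y$, that is, of monomials that do not agree on $Y$ with a linear combination of smaller ones. Every divisor of a member of $\BB$ belongs to $\BB$, and $\BB$ has exactly $h_Y(k)$ members of degree at most $k$. Let $\CC$ be the set of members of $\BB$ in which all exponents are at most 2.

Let $x^\alpha\in\BB$ have degree at most $3t$, and write $\alpha=3\beta+\gamma$ with $\gamma\in\{0,1,2\}^n$. Both $x^\beta$ and $x^\gamma$ divide $x^\alpha$. So $x^\gamma\in\CC$, and $x^\beta$ is a member of $\BB$ of degree at most $t$. This shows that
$$h_Y(3t)\le|\CC|\,h_Y(t),$$
and (i) follows since $|\CC|\le3^n$.

For (ii), set $E:=4^pD$ and $a:=2^{-1/2}$. Since $\binom{k+p}{p}a^k(1-a)^p\le1$ and $1-a>1/4$, the bound (\ref{chardin}) gives
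\begin{equation}\label{expo}
h_Y(k)\le E\,2^{k/2}\qquad(k\ge0).
\end{equation}
Let $r$ be the largest number of distinct variables in a member of $\BB$. Such a member has $2^r$ square-free divisors, all of degree at most $r$. Hence $2^r\le h_Y(r)\le E\,2^{r/2}$, that is, $2^r\le E^2$. The members of $\CC$ have degree at most $2r$. Using (\ref{expo}) again, we get $|\CC|\le h_Y(2r)\le E\,2^r\le E^3$.
\end{proof}

\section{Preliminaries on Moment Matrices}\label{secmoment}

\subsection{Moment matrices and leverages}

Let $U$ be a space of functions on $Z$, with basis $u_1,\ldots,u_h$, and set $\zeta_z:=(u_1(z),\ldots,u_h(z))^T$ for $z\in Z$. A {\em weight} is a function $w:Z\to(0,\infty)$. It defines the inner product $\langle u,v\rangle_w:=\sum_zw(z)u(z)v(z)$ on $U$, whose Gram matrix is the {\em moment matrix}
$$M(w):=\sum_{z\in Z}w(z)\,\zeta_z\zeta_z^T .$$
This matrix is positive definite, because $w$ has full support. The {\em leverage} of the point $z$ is
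$$\lambda_{U,w}(z):=w(z)\,\zeta_z^TM(w)^{-1}\zeta_z .$$
It does not depend on the choice of the basis.

\begin{lemma}\label{lemlev}
\begin{description}
\item[(i)] If $q_1,\ldots,q_h$ is an orthonormal basis of $U$ for $\langle\cdot,\cdot\rangle_w$, then $\lambda_{U,w}=w\sum_jq_j^2$. In particular, $\sum_z\lambda_{U,w}(z)=\dim U$.
\item[(ii)] $\lambda_{U,w}(z)=\max\{w(z)u(z)^2\mid u\in U,\ \langle u,u\rangle_w=1\}$.
\end{description}
\end{lemma}

\begin{proof}
In an orthonormal basis $M(w)$ is the identity matrix, which gives (i). For (ii), expand $u$ in this basis and use the Cauchy--Schwarz inequality with its case of equality.
\end{proof}

\subsection{Weights with constant leverage}

The next proposition says that the vectors $\zeta_z$ of a stable space can be put in radial isotropic position. It is known \cite{Barthe,Forster,HM}; we include the usual variational proof.

\begin{proposition}\label{propiso}
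If $U$ is a stable space of functions on $Z$, there is a weight $w$ such that $\lambda_{U,w}(z)=\dim U/|Z|$ for all $z\in Z$.
\end{proposition}

\begin{proof}
Set $c:=\dim U/|Z|$. For $\theta\in\R^Z$, let $e^\theta$ be the weight $z\mapsto e^{\theta_z}$, and define
$$\Phi(\theta):=\ln\det M(e^\theta)-c\sum_{z\in Z}\theta_z .$$
Then $\partial\Phi/\partial\theta_z=\lambda_{U,e^\theta}(z)-c$, so it suffices to show that $\Phi$ attains its minimum. Adding a constant to all $\theta_z$ does not change $\Phi$. We may therefore assume that $\min_z\theta_z=0$, and we show that $\Phi(\theta)\to\infty$ as $T:=\max_z\theta_z\to\infty$.

By stability there is $\gamma>0$ such that $r_U(Y)\ge c|Y|+\gamma$ for all $\emptyset\ne Y\subsetneq Z$. Scan the points in order of decreasing $\theta_z$, and keep $z$ whenever $\zeta_z$ is independent of the vectors kept so far. This produces a set $B$ indexing a basis of $\R^h$. For $0<a\le T$, the set $Z_a:=\{z\mid\theta_z\ge a\}$ is nonempty and proper, and $|B\cap Z_a|=r_U(Z_a)$. Hence
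$$\sum_{z\in B}\theta_z=\int_0^T|B\cap Z_a|\,da\ \ge\ \int_0^T\big(c|Z_a|+\gamma\big)\,da=c\sum_{z\in Z}\theta_z+\gamma T .$$
Since $M(e^\theta)\succeq\sum_{z\in B}e^{\theta_z}\zeta_z\zeta_z^T$, it follows that
$$\Phi(\theta)\ge\gamma T+2\ln\big|\det(\zeta_z)_{z\in B}\big| .$$
The last term takes only finitely many values, which concludes the proof.
\end{proof}

\section{Counting sign conditions via moment matrices}\label{secmain}

We first prove an inequality for abstract spaces of functions. It is applied to polynomials in Sections~\ref{secpoly} and \ref{secvar}, and to linear forms on polynomials in Section~\ref{seccert}.

\subsection{The basic inequality}

Let $(g_S)$ be a finite nonempty family of functions on $Z$, none of which has a zero, and set $\chi_S:=\sign g_S\in\{-1,1\}^Z$. We say that the family has {\em orthogonal signs} if, for all $y\ne z$ in $Z$, the average of $\chi_S(y)\chi_S(z)$ over $S$ is zero. Equivalently, the average of the matrices $\chi_S\chi_S^T$ is the identity matrix.

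\begin{proposition}\label{propmain}
Let $(g_S)$ have orthogonal signs, and let $U,V$ be spaces of functions on $Z$ such that
\begin{equation}\label{module}
g_S\,v^2\in U\qquad\text{for all $S$ and all }v\in V .
\end{equation}
If $U$ is stable, then $|Z|\cdot\dim V\le(\dim U)^2$.
\end{proposition}

\begin{proof}
Let $\|\cdot\|$ be the standard Euclidean norm on $\R^Z$, and set $c:=\dim U/|Z|$. Take the weight $w$ from Proposition~\ref{propiso} and set $a:=\sqrt w$. By Lemma~\ref{lemlev}(ii),
\begin{equation}\label{flat}
\big(a(z)u(z)\big)^2\le c\,\|au\|^2\qquad\text{for all }u\in U,\ z\in Z .
\end{equation}
Fix an index $S$. We equip $V$ with the weight $\mu:=a\,|g_S|$, and write $\lambda:=\lambda_{V,\mu}$ for the corresponding leverage.

\begin{claim}\label{claimflat}
$\lambda(z)\le c$ for all $z\in Z$.
\end{claim}

\begin{proof}
Let $b>0$ be the maximum of $\lambda$, attained at $z_0$. By Lemma~\ref{lemlev}(ii) there is $v\in V$ such that
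$$\sum_z\mu(z)v(z)^2=1,\qquad\mu(z_0)v(z_0)^2=b .$$
The same lemma gives $\mu(z)v(z)^2\le\lambda(z)\le b$ for all $z$. By (\ref{module}), the function $u:=g_Sv^2$ belongs to $U$, and $|au|=\mu v^2$. Applying (\ref{flat}) at $z_0$, we find
$$b^2\le c\sum_z\big(\mu(z)v(z)^2\big)^2\le c\,b\sum_z\mu(z)v(z)^2=c\,b .$$
Thus $b\le c$.
\end{proof}

Set $r:=\dim V$, and let $q_1,\ldots,q_r$ be an orthonormal basis of $V$ for the weight $\mu$. By (\ref{module}), the function
$$\varphi:=a\,g_S\sum_jq_j^2$$
lies in the subspace $aU$ of $\R^Z$. By Lemma~\ref{lemlev}(i) we have $\varphi=\chi_S\lambda$ and $\sum_z\lambda(z)=r$. Together with Claim~\ref{claimflat}, this gives
$$\chi_S^T\varphi=r,\qquad\|\varphi\|^2=\sum_z\lambda(z)^2\le c\,r .$$
Let $P$ be the orthogonal projection of $\R^Z$ onto $aU$. As $P\varphi=\varphi$, we have $r=(P\chi_S)^T\varphi\le\|P\chi_S\|\sqrt{cr}$, and therefore
$$\chi_S^TP\chi_S\ge r/c .$$
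This holds for every $S$, and $P$ does not depend on $S$. Since the signs are orthogonal, the average of the left hand side over $S$ is $\Tr P=\dim U$. Hence $r\le c\dim U$, which is the assertion.
\end{proof}

\begin{corollary}\label{cormain}
Let $(g_S)$ have orthogonal signs, and let $U,V$ be any spaces of functions on $Z$ satisfying (\ref{module}).
\begin{description}
\item[(i)] There is a nonempty set $Y\subseteq Z$ with $\rho(U)\le r_U(Y)/r_V(Y)$.
\item[(ii)] $\rho(U)^2\le\rho(V)$.
\end{description}
\end{corollary}

\begin{proof}
Let $Y$ be a minimal set attaining $\rho(U)$, so that $U|_Y$ is stable. Orthogonality of signs and (\ref{module}) are preserved under restriction to $Y$. Proposition~\ref{propmain} gives $|Y|\,r_V(Y)\le r_U(Y)^2$. Since $\rho(U)=|Y|/r_U(Y)$, this is (i). Multiplying (i) by the same identity yields $\rho(U)^2\le|Y|/r_V(Y)\le\rho(V)$.
\end{proof}

\subsection{Sign conditions and Hilbert functions}\label{secpoly}

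Assume that $F$ separates the nonempty set $Z$. For $S\subseteq\{1,\ldots,s\}$, set $f^S:=\prod_{i\in S}f_i$. These products have orthogonal signs on $Z$. Indeed, if $y\ne z$ have sign vectors $\sigma\ne\tau$, then
\begin{equation}\label{orth}
\sum_S\sign f^S(y)\,\sign f^S(z)=\prod_{i=1}^s(1+\sigma_i\tau_i)=0 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{propkey}]
Let $V$ and $U$ consist of the restrictions to $Z$ of the polynomials of degree at most $k$ and at most $2k+m$, respectively. Since $\deg f^S\le m$, condition (\ref{module}) holds with $g_S=f^S$. Now apply Corollary~\ref{cormain}(ii).
\end{proof}

Set $k_j:=(2^j-1)m$, so that $k_0=0$, $k_2=3m$ and $k_{j+1}=2k_j+m$. Iterating Proposition~\ref{propkey} gives
\begin{equation}\label{iterate}
\log\rho_Z(k_{j+i})\le2^{-i}\log\rho_Z(k_j)\qquad(i,j\ge0).
\end{equation}
The iteration can start from $\rho_Z(k_0)=|Z|$, or from the following bounds.

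\begin{lemma}\label{lemstart}
If $F$ separates $Z$, then $\log\rho_Z(3m)\le n\log3$. If moreover $Z$ lies in an algebraic set of degree $D$ and dimension $p$, then $\log\rho_Z(3m)\le6p+3\log D$.
\end{lemma}

\begin{proof}
Take $U,V$ as in the preceding proof, with $k=m$. By Corollary~\ref{cormain}(i), $\rho_Z(3m)\le h_Y(3m)/h_Y(m)$ for some nonempty $Y\subseteq Z$. Lemma~\ref{lemgrowth} bounds this ratio.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thhilbert}]
We may assume $N\ge1$. Choose one point of $X$ for each realized sign condition. We obtain a set $Z\subseteq X$ of size $N$ which is separated by $F$. By (\ref{trivial}),
\begin{equation}\label{count}
N\le\rho_Z(k)\,h_Z(k)\le\rho_Z(k)\,h_X(k)\qquad(k\ge0).
\end{equation}
For (i), take $k=3m$ and use Lemma~\ref{lemstart}. For (ii), write $t=2^j$ and take $k=k_j=(t-1)m$. Then $\rho_Z(k)\le N^{1/t}$ by (\ref{iterate}).
\end{proof}

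\begin{proof}[Proof of Theorem~\ref{thinterp}]
By Lemma~\ref{leminterp}, degree $2k$ suffices as soon as $\log\rho_Z(k)<1$.

Let $j$ be the least integer with $2^j>\log|Z|$, so that $2^j\le2\log|Z|$. Then $\log\rho_Z(k_j)<1$ by (\ref{iterate}), and $2k_j\le4m\log|Z|$.

Next let $i$ be the least integer with $2^i>n\log3$, so that $2^i\le2n\log3$. Then $\log\rho_Z(k_{i+2})<1$ by (\ref{iterate}) and Lemma~\ref{lemstart}, and $2k_{i+2}\le16\,mn\log3\le26\,mn$.
\end{proof}

\begin{remark}
Theorem~\ref{thinterp} has an easy converse. If every function on $Z$ is given by a polynomial of degree at most $t$, then $\lceil\log|Z|\rceil$ such polynomials separate $Z$. So the interpolation degree of a finite real set and the least total degree of a separating family agree up to a factor $O(\log|Z|)$, whatever the dimension.
\end{remark}

\subsection{Sign conditions on a variety}\label{secvar}

\begin{proof}[Proof of Theorem~\ref{thvariety}]
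Set $N:=N(F,X\cap\R^n)$, assume $N\ge1$, and choose a set $Z\subseteq X\cap\R^n$ of size $N$ separated by $F$. By Lemma~\ref{lemstart},
$$\log\rho_Z(3m)\le\min(n\log3,\ 6p+3\log D)\le6pL .$$
Let $i\ge0$ be the least integer with $2^i\ge L$, and set $k:=k_{i+2}$. Then $2^i\le2L$, so $k\le8Lm$. By (\ref{iterate}) we have $\rho_Z(k)\le2^{6p}$. Now (\ref{count}) and (\ref{chardin}) give
$$N\le64^p\,D\binom{k+p}{p}\le D\,\Big(64e\Big(1+\frac{8Lm}{p}\Big)\Big)^p .$$
The theorem follows, as $512e<1400$.
\end{proof}

\begin{remark}\label{remzero} {\bf Allowing the sign zero.}
Choose one point for each vector in $\{-1,0,1\}^s$ that occurs as the sign vector of $F$ on the given set. Let $\varepsilon>0$ be smaller than all nonzero values $|f_i(z)|$ at these points. The $2s$ polynomials $f_i\pm\varepsilon$ separate the chosen points, and their total degree is $2m$. Hence Theorems~\ref{thhilbert}, \ref{thvariety} and \ref{thinterp} hold for signs in $\{-1,0,1\}$, with $2m$ in place of $m$.
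\end{remark}

\subsection{Certificates of infeasibility}\label{seccert}

Since the argument is linear algebra, it also counts systems that merely look solvable to a linear relaxation. Here Forster's original argument, which is the case of constant $V$, is enough. Write $\sigma^S:=\prod_{i\in S}\sigma_i$. An identity
\begin{equation}\label{cert}
\sum_Sc_S\,\sigma^Sf^S=0\ \text{ on }X,\qquad c_S\ge0\text{ and not all zero},
\end{equation}
has degree at most $m$, and it proves that (\ref{system}) has no solution in $X$.

\begin{proposition}
Let $X\subseteq\R^n$. For all but at most $h_X(m)^2$ of the vectors $\sigma\in\{-1,1\}^s$ there is an identity (\ref{cert}).
\end{proposition}

\begin{proof}
Let $Z$ be the set of those $\sigma$ for which there is none, and assume $Z\ne\emptyset$. Let $W$ be the space of restrictions to $X$ of the polynomials of degree at most $m$. For $\sigma\in Z$, the origin of $W$ is not in the convex hull of the elements $\sigma^Sf^S$. So some linear form $\ell_\sigma$ on $W$ is positive on all of them.

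Let $U\subseteq\R^Z$ consist of the functions $\sigma\mapsto\ell_\sigma(g)$ with $g\in W$. It contains the functions $g_S:\sigma\mapsto\ell_\sigma(f^S)$. Their signs are $\sigma^S$, and these are orthogonal as in (\ref{orth}). Corollary~\ref{cormain}(ii), with $V$ the space of constants, gives $\rho(U)^2\le|Z|$. By (\ref{trivial}) we conclude that $|Z|\le(\dim U)^2\le h_X(m)^2$.
\end{proof}

\section{Examples}\label{secexamples}

We first give the standard lower bound against which Theorem~\ref{thvariety} was compared.

\begin{example}\label{explanes}
Set $b:=\lceil\log D\rceil$ and let $m\ge2\max(b,p)$. Take $A\subseteq\{-1,1\}^b$ with $|A|=D$, and let $X:=A\times\C^p$. This algebraic set has degree $D$ and dimension $p$. Let $F$ consist of the first $b$ coordinates and of $m-b$ affine functions of the last $p$ coordinates, in general position. Then
$$N(F,X\cap\R^{b+p})=D\sum_{i=0}^p\binom{m-b}{i}\ \ge\ D\Big(\frac{m}{2p}\Big)^p .$$
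\end{example}

The second construction shows that sign conditions do not obey the bound that holds for zero patterns, even up to constants. It uses a grid whose sides have very different lengths.

\begin{proposition}\label{proplower}
For every integer $T\ge1$ there are a nonempty finite set $Z$ in some $\R^n$ and a family of $m$ affine functions separating $Z$, such that $|Z|\ge T\,h_Z(Tm)$.
\end{proposition}

\begin{proof}
Let $n\ge2$, and set $H:=\sum_{j=1}^n1/j$ and $a_j:=\lfloor n/j\rfloor$. Consider the grid
$$G:=\{z\in\Z^n\mid0\le z_j\le a_j\ (j=1,\ldots,n)\}.$$

\medskip\noindent
{\em The Hilbert function of $G$.}
On $G$, the power $x_j^{a_j+1}$ is a linear combination of lower powers of $x_j$. Hence $h_G(t)$ is at most the number of $\alpha\in G$ with $\sum_j\alpha_j\le t$. Set $A:=\sum_ja_j$, so that $A\ge nH/2$. If $\alpha$ is uniformly distributed in $G$, then $\sum_j\alpha_j$ has mean $A/2$ and variance
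$$\sum_j\frac{a_j(a_j+2)}{12}\le\sum_j\frac{a_j^2}{4}\le\frac{n^2}{2} .$$
By Chebyshev's inequality, $\sum_j\alpha_j\le A/4$ holds with probability at most $8n^2/A^2\le32/H^2$. Therefore
\begin{equation}\label{gridh}
h_G(t)\le\frac{32}{H^2}\,|G|\qquad\text{for }t\le nH/8 .
\end{equation}

\medskip\noindent
{\em Separating most of $G$.}
Define a norm by $\|v\|_*^2:=\sum_jj\,v_j^2$, and set $R:=n\sqrt H$. Then $\|z\|_*\le R$ on $G$. For $z\in G$, let
$$\hat z:=(R,\ z_1,\ \sqrt2\,z_2,\ \ldots,\ \sqrt n\,z_n)\in\R^{n+1}.$$
Let $\vartheta$ be the angle between $\hat y$ and $\hat z$, where $y\ne z$. The triangle with vertices $0,\hat y,\hat z$ has base $\|y-z\|_*$ and height at least $R$, and its other two sides have length at most $\sqrt2R$. Computing its area in two ways gives
$$\vartheta\ge\sin\vartheta\ge\frac{\|y-z\|_*}{2R} .$$
If $g\in\R^{n+1}$ is a standard Gaussian vector, then the affine function $z\mapsto g^T\hat z$ almost surely has no zero on $G$. It takes different signs at $y$ and $z$ with probability $\vartheta/\pi$. Let $F$ consist of $m:=\lceil14\pi R\rceil\le45R$ independent functions of this kind. Then $y$ and $z$ have the same sign vector with probability
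$$(1-\vartheta/\pi)^m\le e^{-7\|y-z\|_*} .$$

For $q\ge1$ and $\beta>0$, the number of $v\in\Z^n$ with $\|v\|_*^2\le q$ is at most
$$e^{\beta q}\prod_{j\ge1}\Big(1+2\sum_{u\ge1}e^{-\beta ju^2}\Big)
\le\exp\Big(\beta q+\sum_{u\ge1}\frac{2}{\beta u^2}\Big)
\le\exp\Big(\beta q+\frac4\beta\Big).$$
For $\beta=2/\sqrt q$ this equals $e^{4\sqrt q}$. Consequently a given point of $G$ shares its sign vector with another point of $G$ with probability at most
$$\sum_{v\in\Z^n\setminus\{0\}}e^{-7\|v\|_*}\le\sum_{q\ge1}e^{-3\sqrt q}\le\int_0^\infty e^{-3\sqrt q}\,dq=\frac29 .$$
So some choice of $F$ separates a set $Z\subseteq G$ with $|Z|\ge\frac79|G|$.

\medskip\noindent
{\em Conclusion.}
Take $n$ so large that $\sqrt H\ge360\,T$. Then $Tm\le45\,Tn\sqrt H\le nH/8$, and (\ref{gridh}) gives
$$h_Z(Tm)\le\frac{32}{H^2}\cdot\frac97\,|Z|\le\frac{|Z|}{T} .$$
This proves the proposition.
\end{proof}

\section{Concluding Remarks}

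For fixed $p$ and $m\ge2\max(p,\lceil\log D\rceil)$, the largest number of sign conditions on a variety of degree $D$ and dimension $p$, taken over all ambient spaces, lies between constant multiples of $Dm^p$ and $Dm^p\log^p2D$. Sign conditions are thus much less numerous than connected components can be, and our method gives no bound on the latter.

Two gaps remain. The first is the logarithm, which is already present for curves: we do not know whether a curve of degree $D$ in $\R^s$ meets only $O(sD)$ orthants. Proposition~\ref{proplower} shows that such a bound cannot be derived from an inequality $N\le T\,h_X(Tm)$ valid for all sets $X$, but it does not exclude the bound itself. The second gap concerns the largest ratio between the interpolation degree of a separated set in $\R^n$ and $m$. The proof of Proposition~\ref{proplower} shows that this ratio is $\Omega(\sqrt{\log n})$, and Theorem~\ref{thinterp} shows that it is $O(n)$.

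\end{document}
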